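# Uniform shear flow of Maxwell molecules at arbitrary shear rate: Ancestral lines and self-similar profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Boltzmann equation for Maxwell molecules under a constant linear deformation, such as uniform shear, is known to have an attracting self-similar profile when the deformation is weak. We treat deformations of any strength, with or without angular cutoff. We represent the solution along a single ancestral line in Fourier space and prove that a profile of finite energy exists if and only if the Lyapunov exponent of this line is negative. In that case, it attracts all solutions of finite energy. Otherwise, the energy ends up in a vanishing fraction of the gas, and this happens at all large shear rates. We also prove that, under shear, the profile always has a finite tail index, and we find its asymptotics for weak shear. Under cutoff, we determine how fast a typical particle gains speed beyond the transition.

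## 1. Introduction

*Uniform shear flow* is one of the few states far from equilibrium for which the Boltzmann equation can be analysed in detail; see [15] for the general background. The gas has a linear velocity field with gradient $\alpha$ and heats up through viscosity. For Maxwell molecules, the second moments obey a closed linear system, which was solved by Galkin and Truesdell in the 1950s [24]. The temperature grows like $e^{2\beta t}$, with an explicit $\beta>0$. It is natural to expect that the velocity distribution, rescaled by $e^{\beta t}$, converges to a *self-similar profile*.

James, Nota and Velázquez [16] constructed such a profile for small shear rates. Bobylev, Nota and Velázquez [9] proved uniqueness and convergence for all sufficiently small linear deformations, and Bobylev [7] made the admissible size explicit. Duan and Liu [13] obtained smooth profiles and convergence in strong norms, and Kepka [18] removed the angular cutoff. All these theorems are perturbative. To our knowledge, it has remained open whether the profile exists and attracts solutions at *every* shear rate.

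A second question concerns large velocities. Santos, Garzó, Brey and Dufty [23] found that the rescaled fourth moments diverge above a certain shear rate. Computations of higher moments and simulations [21, 22] led to the conjecture that the tail is algebraic, so that high moments diverge, at every positive shear rate. An algebraic tail was derived in [1] for the two-dimensional grazing limit, above a threshold.

The aim of this article is to answer the first question and to prove the conjectured divergence of moments. We give a necessary and sufficient condition for the existence of a profile of finite energy, valid for every deformation, and determine the limit of the rescaled solution in both cases. The condition *fails* for strong shear. When it holds, the tail index is finite. As $\alpha\to0$, this index is asymptotic to $2\nu_0/\alpha$ if the collision frequency $\nu_0$ is finite, and is of order $\alpha^{-4/3}$ for true Maxwell molecules. For $\nu_0<\infty$ and strong shear, the speed of a typical particle grows at an exponential rate of order $\log\alpha$, whereas $\beta$ is of order $\alpha^{2/3}$.

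We share a genealogical viewpoint with the approach that Alberti and Baake [2] developed for the selection-recombination equation. That equation also couples a quadratic operator to a second, explicitly solvable flow. They trace one ancestral line into the past, let the second flow run between the quadratic events, and collapse each side branch into a sample from the solution itself. Growth at rate $s$ then competes with resetting at rate $r$, which produces a power law of index $r/s$. Here, shear takes the place of selection, and collisions that of recombination. The main difference is that a collision resets only the *direction* of the line. Gains in modulus accumulate, and this causes the transition.

Several other ingredients are classical. Genealogical expansions of kinetic equations go back to Wild [25] and McKean [20]. Size-biased lines and the associated criteria for degeneracy come from branching random walks [4, 17, 19]. Analogous transitions are known for scalar kinetic models [3, 8, 11].

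Section 2 introduces the equation, and Section 3 the ancestral line. Section 4 contains the criterion and its application to shear flow. The tail is studied in Section 5, and the regime beyond the transition in Section 6. Two standard constructions are deferred to the Appendix.

## 2. The Boltzmann equation with deformation

Let $d\ge2$ and let $A$ be a real $d\times d$ matrix. We consider probability measures $f_t$ on $\mathbb R^d$ that satisfy
$$\partial_tf-\operatorname{div}_v(Av\,f)=Q(f,f),\tag{2.1}$$
where
$$\int\psi\,Q(f,f)=\iint\!\!\int_{S^{d-1}}b(\theta)\big(\psi(v')-\psi(v)\big)\,d\sigma\,f(dv)f(dv_*),\qquad v'=\frac{v+v_*+|v-v_*|\sigma}{2}.$$
Here, $\theta$ is the angle between $\sigma$ and $v-v_*$. By the usual symmetrisation, $b$ vanishes for $\theta>\pi/2$. We assume throughout that
$$b>0\ \text{ a.e. on }(0,\pi/2),\qquad\int_{S^{d-1}}\theta\,b(\theta)\,d\sigma<\infty.$$
Let $\nu$ be the image of $b\,d\sigma$ under $\sigma\mapsto\vartheta:=\theta/2$. True Maxwell molecules in $d=3$ are included; for them, the density of $\nu$ is asymptotic to a multiple of $\vartheta^{-3/2}$ at $0$. We set
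$$\nu_0:=\int d\nu\in(0,\infty],\qquad\nu_1:=\int\sin\vartheta\,d\nu,$$
$$\lambda(p):=\int(1-\cos^p\vartheta-\sin^p\vartheta)\,d\nu,\qquad\kappa:=\frac{d}{d-1}\lambda(4).$$

We work with $\varphi_t(k):=\int e^{ik\cdot v}f_t(dv)$. For $k\ne0$ and a unit vector $e\perp k$, split $k$ into the orthogonal *fragments*
$$k':=\cos\vartheta\,\big(k\cos\vartheta+|k|\,e\sin\vartheta\big),\qquad k'':=k-k'.$$
Their lengths are $|k|\cos\vartheta$ and $|k|\sin\vartheta$. We write $\langle\cdot\rangle$, or $\langle\cdot\rangle_k$, for integration with respect to $\nu(d\vartheta)$ and the uniform distribution of $e$. With $B:=-A^T$, Bobylev's identity [6] turns (2.1) into
$$\partial_t\varphi=Bk\cdot\nabla\varphi+\big\langle\varphi(k')\varphi(k'')-\varphi(k)\big\rangle.\tag{2.2}$$
The linearisation at $\varphi\equiv1$ is
$$\mathcal LH:=Bk\cdot\nabla H+\big\langle H(k')+H(k'')-H(k)\big\rangle.$$
Let $\gamma$ be the largest eigenvalue of $(B+B^T)/2$. Then
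$$\mathcal L|k|^p\le\big(p\gamma-\lambda(p)\big)|k|^p\qquad(p\ge2).\tag{2.3}$$

The mean of $f_t$ evolves by $e^{-tA}$ and can be subtracted, so we only consider centred measures.

**Definition 2.1.** A *solution* is a family $(f_t)_{t\ge0}$ of centred probability measures with locally bounded second moments that satisfies (2.2), integrated in time. We denote by $V_t$ a random vector with law $f_t$. A *profile* with *exponent* $c$ is a centred probability measure $F\ne\delta_0$ of finite energy such that $\varphi_t(k)=\hat F(e^{ct}k)$ is a solution.

On bounded time intervals, every solution satisfies $|\nabla^2\varphi|\le C$. Hence
$$|\nabla\varphi(k)|\le C|k|,\qquad|1-\varphi(k)|\le C|k|^2,\qquad|\varphi(k')\varphi(k'')-\varphi(k)|\le C|k|^2\sin\vartheta.\tag{2.4}$$
It follows that the right-hand side of (2.2) is continuous, so $\varphi$ is $C^1$ in $(t,k)$.

**Proposition 2.2.** *Every centred $f_0$ of finite energy is the initial value of a solution. If all moments of $f_0$ are finite, the solution can be chosen with all moments locally bounded.*

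*Furthermore, there are $\beta\in\mathbb R$ and a positive definite matrix $\Sigma$ such that $q(k):=k\cdot\Sigma k$ satisfies $\mathcal Lq=2\beta q$. The covariance matrix $P_t$ of any solution with $f_0\ne\delta_0$ satisfies*
$$e^{-2\beta t}P_t\to\ell\,\Sigma\qquad\text{for some }\ell=\ell(f_0)>0.\tag{2.5}$$

*Proof.* Existence is recalled in the Appendix. Evaluate the integrated form of (2.2) at $\varepsilon k$, divide by $\varepsilon^2$, and let $\varepsilon\to0$, using (2.4). This shows that $k\cdot P_tk$ evolves by $\mathcal L$. Averaging over $e$ gives
$$\dot P=B^TP+PB-\kappa\Big(P-\frac{\operatorname{tr}P}{d}I\Big).\tag{2.6}$$
By variation of constants, the flow of (2.6) maps nonzero positive semidefinite matrices to positive definite ones at all positive times. The Perron–Frobenius theorem for cones yields a simple dominant eigenvalue $2\beta$ with a positive definite eigenvector $\Sigma$, together with (2.5). ∎

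**Example 2.3.** *Uniform shear flow* is the case $Av=\alpha v_2e_1$ with $\alpha>0$. Then $Bk=-\alpha k_1e_2$ and $\gamma=\alpha/2$. Let $\beta$ be the positive root of
$$\beta(2\beta+\kappa)^2=\kappa\alpha^2/d.\tag{2.7}$$
Since $\operatorname{tr}(e^{tB^T}e^{tB})=d+\alpha^2t^2$, the matrix $\int_0^\infty e^{-(2\beta+\kappa)t}e^{tB^T}e^{tB}dt$ has trace $d/\kappa$. It is therefore a positive definite eigenvector of (2.6) with eigenvalue $2\beta$. So (2.7) determines the $\beta$ of Proposition 2.2. ◇

## 3. Backward in time: the ancestral line of a wave vector

Equation (2.2) says that a wave vector, traced into the past, moves along the flow of $B$ and splits into fragments. We follow one fragment at each split, with a preference given by its energy $q$.

The *rescaled solution* $\tilde\varphi_t(k):=\varphi_t(e^{-\beta t}k)$ satisfies (2.2) with $B$ replaced by $\tilde B:=B-\beta I$. The corresponding operator $\tilde{\mathcal L}$ equals $\mathcal L-p\beta$ on functions homogeneous of degree $p$. In particular, $\tilde{\mathcal L}q=0$.

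**Definition 3.1.** The *ancestral line* is the Markov process $(K_t)_{t\ge0}$ on $\mathbb R^d\setminus\{0\}$ with generator
$$\mathcal Gg:=\frac{\tilde{\mathcal L}(qg)}{q}=\tilde Bk\cdot\nabla g+\Big\langle\frac{q(k')}{q(k)}\big(g(k')-g(k)\big)+\frac{q(k'')}{q(k)}\big(g(k'')-g(k)\big)\Big\rangle.$$

The process is constructed in the Appendix. It is strong Markov, has paths of finite variation, and commutes with multiplication by nonzero scalars. Jumps to $k''$ occur at a bounded rate. Since all jumps decrease the modulus,
$$|K_t|\le e^{\|\tilde B\|(t-s)}|K_s|\qquad(s\le t).\tag{3.1}$$

As in the collapsed graph of [2, Sec. 5], each fragment that we do not follow is replaced by the value of the solution there.

**Proposition 3.2.** *Let $\tilde\psi$ and $\tilde\varphi$ be rescaled solutions, set $g_s:=(\tilde\psi_s-\tilde\varphi_s)/q$, and fix $t$. Give a jump of $K$ at time $s\le t$ the weight $\tilde\psi_{t-s}(k'')$ if it leads from $k$ to $k'$, and the weight $\tilde\varphi_{t-s}(k')$ if it leads to $k''$. Let $W_s$ be the product of the weights up to time $s$. Then, for every stopping time $\tau\le t$,*
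$$g_t(k)=\mathbb E_k\big[W_\tau\,g_{t-\tau}(K_\tau)\big].\tag{3.2}$$
*In particular,*
$$|g_t(k)|\le\mathbb E_k|g_{t-\tau}(K_\tau)|,\tag{3.3}$$
*and solutions are determined by their initial values.*

*Proof.* Insert
$$\tilde\psi(k')\tilde\psi(k'')-\tilde\varphi(k')\tilde\varphi(k'')=(qg)(k')\,\tilde\psi(k'')+(qg)(k'')\,\tilde\varphi(k')$$
into the difference of the two equations and use $\tilde{\mathcal L}q=0$. This gives
$$\partial_sg=\tilde Bk\cdot\nabla g+\Big\langle\frac{q(k')}{q(k)}\big(g(k')\tilde\psi(k'')-g(k)\big)+\frac{q(k'')}{q(k)}\big(g(k'')\tilde\varphi(k')-g(k)\big)\Big\rangle.$$
By (2.4), $g$ is bounded and $C^1$ on $[0,t]\times(\mathbb R^d\setminus\{0\})$, the integrand is locally $O(\vartheta)$, and $W$ has finite variation. The change of variables formula shows that $W_s\,g_{t-s}(K_s)$ is a local martingale. It is bounded because $|W|\le1$, so optional stopping applies. ∎

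**Remark 3.3.** For $\tau=t$, inequality (3.3) is the comparison estimate of [8, 9]. We will also need the exact formula and the freedom to stop. ◇

The law of $K$ depends only on $A$ and $b$. Its long-term behaviour is governed by one number.

**Lemma 3.4.** *There is a constant $\chi=\chi(A,b)$ with the following properties, for every starting point $k$.*

1. *Almost surely, $t^{-1}\log|K_t|\to\chi$.*
2. *For small $|\delta|$ and all $n\in\mathbb N$, one has $\mathbb E_k|K_n|^\delta\le C|k|^\delta e^{(\delta\chi+C\delta^2)n}$.*
3. *If $\chi\ge0$, then $\sup_t|K_t|=\infty$ almost surely.*

*Proof.* Let $\Omega_t$ be the direction of $K_t$, a Markov process on projective space. Since $q$ is comparable to $|k|^2$ and $b>0$ a.e., its jump kernel dominates
$$J(\omega,d\omega')=j(|\omega\cdot\omega'|)\,d\omega'$$
for some bounded, a.e. positive function $j$. The mass of $J(\omega,\cdot)$ does not depend on $\omega$. The mass of $J(\omega,\cdot)\wedge J(\tilde\omega,\cdot)$ is positive and continuous in $(\omega,\tilde\omega)$, hence bounded below.

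Mark jumps by thinning, so that the marked ones have kernel $J$. The time $T$ of the first marked jump has the same exponential law for all starting points. Given $T$, the law of $\Omega_T$ is a mixture of the normalised measures $J(\omega,\cdot)$. So, for any two starting points, the laws of $(T,\Omega_T)$ on $\{T\le1\}$ overlap by a fixed amount. By the strong Markov property, so do the laws of $\Omega_1$. Hence $(\Omega_n)$ converges to an invariant law $\pi$ in total variation, uniformly and exponentially fast.

Let $Y:=\log(|K_1|/|K_0|)$. It is bounded above by (3.1). Since $\nu_1<\infty$, we have $\mathcal G|k|^{-1}\le C|k|^{-1}$, so $\mathbb E_\omega e^{-Y}\le C$. Put
$$y(\omega):=\mathbb E_\omega Y,\qquad\chi:=\int y\,d\pi,\qquad h(\omega):=\sum_{n\ge0}\big(\mathbb E_\omega y(\Omega_n)-\chi\big).$$
Then $h$ is bounded, and $N_n:=\log|K_n|-n\chi+h(\Omega_n)$ is a martingale. Its increments are bounded above and have a uniformly bounded conditional exponential moment. Therefore, $N_n/n\to0$ almost surely, and the conditional expectation of $e^{\delta(N_{n+1}-N_n)}$ is at most $e^{C\delta^2}$ for small $|\delta|$. Together with (3.1), this proves (1) and (2).

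For (3), only the case $\chi=0$ remains. A martingale whose increments are bounded above converges almost surely on the event that it is bounded above. But jumps that shrink $|K|$ by more than any given factor occur at a rate bounded below. So $N_{n+1}-N_n\le-1$ infinitely often, and $N$ does not converge. ∎

**Lemma 3.5.** *Let $H$ be positive and $C^1$ on $\mathbb R^d\setminus\{0\}$, and homogeneous of degree $p\ge1$. If $\mathcal LH\le cH$, then*
$$\mathbb E_k\big[(H/q)(K_t)\big]\le e^{(c-p\beta)t}(H/q)(k)\qquad\text{and}\qquad(p-2)\chi\le c-p\beta.$$

*Proof.* We have $\mathcal G(H/q)\le(c-p\beta)H/q$. So $e^{-(c-p\beta)t}(H/q)(K_t)$ is a positive supermartingale, and its paths are almost surely bounded. Since $H/q$ is comparable to $|k|^{p-2}$, both claims follow. ∎

For instance, $H=|k|^4$ and (2.3) give
$$2\chi\le4(\gamma-\beta)-\lambda(4).\tag{3.4}$$

## 4. Self-similar profiles and their disappearance

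We can now state our first main result.

**Theorem 4.1.** *Let $A$ be arbitrary.*

1. *If $\chi<0$, there is a symmetric profile $F$ with covariance $\Sigma$ and exponent $\beta$, and every profile is a dilation of $F$. For every solution with $f_0\ne\delta_0$, the vector $e^{-\beta t}V_t$ converges in distribution to $\sqrt\ell\,V$, where $V$ has law $F$.*
2. *If $\chi\ge0$, there is no profile. For every solution with $f_0\ne\delta_0$,*
$$e^{-\beta t}V_t\to0\ \text{ in probability},\qquad\text{although}\qquad e^{-2\beta t}\,\mathbb E|V_t|^2\to\ell\operatorname{tr}\Sigma>0.$$

*Proof.* By (2.5), a profile must have exponent $\beta$, and is thus a stationary rescaled solution. The claims of uniqueness and nonexistence therefore follow from those of convergence.

(1) By Lemma 3.4 and (3.1), there are $\delta\in(0,1)$ and $c>0$ with
$$\mathbb E_k|K_t|^\delta\le Ce^{-ct}|k|^\delta.$$
Let $\tilde\varphi$ start from the Gaussian $e^{-q/2}$. Its covariance is constantly $\Sigma$, so $|1-\tilde\varphi_s(k)|\le\min(2,q(k)/2)\le C|k|^\delta$ for all $s$. Apply (3.2) with $\tilde\psi\equiv1$ and $\tau=t$. Only jumps to $k''$ carry a weight different from $1$, and their rate is bounded. Hence
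$$\mathbb E_k|1-W_t|\le C\int_0^\infty\mathbb E_k|K_s|^\delta\,ds\le C|k|^\delta.$$
As $g_0$ is bounded and $|g_0(k)-\frac12|\le C|k|^\delta$, we obtain
$$\big|1-\tilde\varphi_t(k)-\tfrac12q(k)\big|\le Cq(k)|k|^\delta\qquad\text{for all }t.\tag{4.1}$$

Now compare $\tilde\varphi$ with its time shift by $s$. By (3.3) and (4.1),
$$|\tilde\varphi_{t+s}(k)-\tilde\varphi_t(k)|\le Cq(k)\,\mathbb E_k|K_t|^\delta\le Ce^{-ct}q(k)|k|^\delta,$$
uniformly in $s\ge0$. So $\tilde\varphi_t$ converges locally uniformly to a function $\Phi$ that also satisfies (4.1). It is the characteristic function of a centred law $F$ with covariance $\Sigma$. This law is symmetric because each $f_t$ is, by uniqueness.

If $\tilde\psi$ starts from $\Phi$, then (3.3) gives $\tilde\psi_s-\tilde\varphi_{t+s}\to0$ as $t\to\infty$. So $\tilde\psi_s=\Phi$ for all $s$, and $F$ is a profile.

Finally, let $\tilde\varphi$ be any rescaled solution and put $g_t:=(\Phi(\sqrt\ell\,\cdot)-\tilde\varphi_t)/q$. Given $\varepsilon>0$, (2.5) provides $T$ with $\limsup_{k\to0}|g_T(k)|\le\varepsilon$. The function $g_T$ is bounded, and $K_t\to0$ almost surely. So (3.3) yields $\limsup_t|g_{T+t}(k)|\le\varepsilon$ for every $k\neq 0$. This proves convergence.

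(2) Put $g_s:=(1-\tilde\varphi_s)/q$. The rescaled covariances are bounded and $|1-\tilde\varphi_s|\le2$, so
$$|g_s(k)|\le C\min(1,|k|^{-2})\qquad\text{for all }s.$$
Let $\tau_R$ be the first time at which $|K|\ge R$. It is almost surely finite by Lemma 3.4. Applying (3.3) with $\tau=\tau_R\wedge t$, we get
$$|g_t(k)|\le CR^{-2}+C\,\mathbb P_k(\tau_R>t).$$
Letting first $t$ and then $R$ tend to infinity shows that $\tilde\varphi_t\to1$ pointwise. ∎

Both alternatives occur in uniform shear flow, for every kernel under consideration.

**Theorem 4.2.** *Consider uniform shear flow. If $\alpha\le\lambda(4)/2$, then $\chi<0$. If $\alpha\ge4\nu_1$, then*
$$\chi\ge\beta-2\sqrt{\nu_1\alpha},$$
*and the family $(e^{-2t\sqrt{\nu_1\alpha}}\,V_t)_{t\ge0}$ is tight for every solution. In particular, $\chi>0$ and no profile exists whenever*
$$\alpha\ge(50d/\kappa)^2\,\nu_1^3.\tag{4.2}$$

*Proof.* The first claim follows from (3.4), since $\gamma=\alpha/2$ and $\beta>0$.

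For the second, let $\rho:=\sqrt{\alpha/(4\nu_1)}\ge1$ and consider the norm
$$H(k):=(\rho^2k_1^2+k_2^2+\dots+k_d^2)^{1/2}.$$
Since $H^2\ge2\rho|k_1k_2|$, we have $Bk\cdot\nabla H=-\alpha k_1k_2/H\le\alpha H/(2\rho)$. The triangle inequality and $|k|\le H(k)\le\rho|k|$ give
$$H(k')+H(k'')-H(k)\le2H(k'')\le2\rho\sin\vartheta\,H(k).$$
So $\mathcal LH\le cH$ with $c=\alpha/(2\rho)+2\rho\nu_1=2\sqrt{\nu_1\alpha}$. Lemma 3.5 with $p=1$ gives $\chi\ge\beta-c$. As $|1-\varphi_0|\le CH$, the same lemma and (3.3) give $|1-\varphi_t|\le Ce^{ct}H$. This implies tightness.

Finally, $\kappa\le4\int\sin^2\vartheta\cos^2\vartheta\,d\nu\le2\nu_1$. So (4.2) implies $\alpha>4\nu_1$ and $c>2\kappa$. Then
$$c(2c+\kappa)^2<\tfrac{25}{4}c^3=50(\nu_1\alpha)^{3/2}\le\kappa\alpha^2/d,$$
and $\beta>c$ by (2.7). ∎

**Remark 4.3.** The criterion of Theorem 4.1 is sharp, but the two explicit bounds on $\alpha$ are not. We have not proved that $\chi$ changes sign only once as $\alpha$ increases. ◇

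## 5. The tail of the profile

For $\chi<0$, define the *tail index*
$$p_*:=\sup\Big\{p:\int|v|^p\,F(dv)<\infty\Big\}.$$
The role of the resetting rate is played by
$$r(p):=\int(1-\cos^p\vartheta)\,d\nu.$$
This function is increasing and concave, with $r(0)=0$. As $p\to\infty$, one has $r(p)/p\downarrow0$, $r(p)\to\nu_0$ and $\lambda(p)/r(p)\to1$.

**Theorem 5.1.** *Assume that $A+A^T$ is not a multiple of the identity.*

1. *If $\chi<0$, then $p_*<\infty$.*
2. *Let $A=\alpha A_0$ with a fixed traceless matrix $A_0$. As $\alpha\downarrow0$, one has $\chi<0$ eventually, $p_*\to\infty$, and*
$$p_*\sim r(p_*)/\gamma.$$

*In particular, for uniform shear flow, $p_*\sim2\nu_0/\alpha$ if $\nu_0<\infty$. For true Maxwell molecules, $\alpha^{4/3}p_*$ converges to a positive constant.*

The proof rests on the moment equations and on a subsolution that keeps the line near the direction of fastest growth.

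**Lemma 5.2.** *Suppose that a solution has locally bounded moments of integer order $p\ge2$. Then the polynomials $M_j(t,k):=\int(k\cdot v)^jf_t(dv)$ satisfy*
$$\partial_tM_p=\mathcal LM_p+\sum_{j=1}^{p-1}\binom pj\big\langle M_j(k')M_{p-j}(k'')\big\rangle.\tag{5.1}$$

*Proof.* Write $\varphi=T+R$, where $T$ is the Taylor polynomial of degree $p$ at $0$. Then $R=o(|k|^p)$ and $\nabla R=o(|k|^{p-1})$, and the corresponding $O$-bounds are locally uniform in time. Replacing $\varphi$ by $T$ changes the integrand in (2.2) by
$$R(k')-R(k)+R(k')\big(\varphi(k'')-1\big)+T(k')R(k'')=o(|k|^p)\sin\vartheta.$$
We may therefore compare the terms of degree $p$ in the integrated equation. ∎

**Lemma 5.3.** *Let $0<\varepsilon<1/2$ and $L>0$. There is a $p_1$ such that the following holds for all even $p\ge p_1$ and all $B$ with $\|B\|\le L$. Some homogeneous polynomial $H\ge0$, $H\not\equiv0$, of degree $p$ satisfies*
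$$\mathcal LH\ge\big[p(\gamma-3\varepsilon\|B\|)-(1+2\varepsilon)r(p)\big]H\qquad\text{on }\{H>0\}.$$

*Proof.* Choose a unit vector $a$ with $a\cdot Ba=\gamma$ and an even $m\in[\varepsilon p,2\varepsilon p]$. Put $H(k):=|k|^{p-m}(a\cdot k)^m$. We may assume that $|k|=1$ and $x:=a\cdot k>0$. Dropping the term $H(k'')\ge0$, we have
$$\frac{\mathcal LH}{H}\ge(p-m)\,k\cdot Bk+m\,\frac{a\cdot Bk}{x}+\Big\langle\cos^{p+m}\vartheta\,\Big(1+\frac{a\cdot e}{x}\tan\vartheta\Big)^m-1\Big\rangle.\tag{5.2}$$
By Jensen's inequality, the average of the last integrand over $e$ is at least $\cos^{p+m}\vartheta-1$. Let $y:=\sqrt{1-x^2}$.

If $y\le\varepsilon$, then $|k-a|\le\sqrt2\,\varepsilon$ and $|k/x-a|\le2\varepsilon$. So (5.2) is at least $p(\gamma-3\varepsilon\|B\|)-r(p+m)$. By concavity, $r(p+m)\le(1+2\varepsilon)r(p)$.

If $y>\varepsilon$, then $a\cdot e\ge\varepsilon/2$ with a probability bounded below in terms of $d$. Fix a nondegenerate compact interval $I\subset(0,\pi/4)$ on which $\cos^2\vartheta\,(1+\varepsilon\vartheta/2)^\varepsilon>1$. For such $e$ and $\vartheta\in I$,
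$$\cos^{p+m}\vartheta\,\Big(1+\frac{a\cdot e}{x}\tan\vartheta\Big)^m\ge\frac{\varepsilon\vartheta}{2x}\cos^{2p}\vartheta\,\Big(1+\frac{\varepsilon\vartheta}{2}\Big)^{m-1}.$$
Using Jensen's bound outside $I$, we find a constant $c_1>0$, independent of $p$, $k$ and $B$, such that
$$\frac{\mathcal LH}{H}\ge\frac{c_1e^{c_1p}-pL}{x}-\nu(I)-r(2p).$$
For large $p$, this exceeds $pL\ge p\gamma$. ∎

*Proof of Theorem 5.1.* Suppose that $F$ has a finite moment of even order $p\ge p_1$. Apply (5.1) to the self-similar solution. Since $F$ is symmetric, the sum in (5.1) is nonnegative, so $\mathcal LM_p\le p\beta M_p$. Moreover, $M_p>0$ away from $0$, because $\Sigma$ is positive definite.

Let $c>0$ be the maximum of $H/M_p$ on the unit sphere, attained at $k_0$. The function $cM_p-H$ is nonnegative and vanishes at $k_0$. So $\mathcal L(cM_p-H)(k_0)\ge0$, and hence $\mathcal LH(k_0)\le p\beta H(k_0)$. By Lemma 5.3,
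$$\gamma-\beta-3\varepsilon\|B\|\le(1+2\varepsilon)\,r(p)/p.\tag{5.3}$$
Taking the trace in the eigenvalue equation for $\Sigma$ gives $\beta=\operatorname{tr}(B\Sigma)/\operatorname{tr}\Sigma$. As $B+B^T$ is not a multiple of the identity, $\beta<\gamma$. So (5.3) fails for small $\varepsilon$ and large $p$. This proves (1).

Conversely, let $p\ge4$ be even and suppose that
$$\lambda(j)>j(\gamma-\beta)\qquad\text{for }j=4\text{ and }j=p.\tag{5.4}$$
Since $\lambda$ is concave, this holds for all $j\in[4,p]$. Take the solution with Gaussian initial value from the proof of Theorem 4.1, and put $m_j(t):=e^{-j\beta t}\max_{|k|=1}M_j(t,k)$. Odd moments vanish, and $m_2$ is constant. Evaluating (5.1) at a maximum point and using (2.3), we obtain for the upper right derivative
$$D^+m_j\le-\big(\lambda(j)-j(\gamma-\beta)\big)m_j+C\sum_{i=2}^{j-2}m_i\,m_{j-i}\qquad(j=4,6,\dots,p).$$
By induction, $m_p$ is bounded. Letting $t\to\infty$ shows that (5.4) implies $p_*\ge p$.

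Now let $A=\alpha A_0$. The eigenvalue equation and $|\beta|\le\|B\|$ give $\Sigma/\operatorname{tr}\Sigma=I/d+O(\alpha)$. Since $\operatorname{tr}B=0$, it follows that $\beta=O(\alpha^2)$, whereas $\gamma$ is a positive multiple of $\alpha$. By (3.4), $\chi<0$ for small $\alpha$.

Let $p$ be the largest even number with $r(p)/p\ge(1+\varepsilon)\gamma$. It tends to infinity as $\alpha\downarrow 0$ and eventually satisfies (5.4). So $p_*\to\infty$ and
$$r(p_*)/p_*\le r(p)/p\le(1+2/p)(1+\varepsilon)\gamma.$$
Applying (5.3) to the largest even number below $p_*$ gives $r(p_*)/p_*\ge(1-O(\varepsilon)-o(1))\gamma$. This proves (2).

The last assertions follow from $r(p)\to\nu_0$ and from the fact that, for true Maxwell molecules, $r(p)$ is asymptotic to a multiple of $p^{1/4}$. ∎

**Remark 5.4.** The ratio $\nu_0/\gamma$ is the counterpart of the index $r/s$ of the Yule distribution in [2, Sec. 8]. It is a resetting rate divided by a growth rate. ◇

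## 6. The full genealogy and the regime beyond the transition

If $\chi\ge0$, the temperature no longer gives the scale of a typical velocity. We now determine the correct exponential rate. Throughout this section, we assume $\nu_0<\infty$.

Start from one vector $k$. Let every vector move according to $\dot k=Bk$ and split into its two fragments at rate $\nu_0$, with $\vartheta$ drawn from $\nu/\nu_0$ and $e$ uniform. Denote the vectors present at time $t$ by $k_i(t)$. Their number is a Yule process. Decomposing at the first split gives Eq. (A.1) of the Appendix, and hence the Wild–McKean duality
$$\varphi_{t+s}(k)=\mathbb E_k\prod_i\varphi_s(k_i(t)).\tag{6.1}$$
Put $S_aH:=H\circ e^{aB}$ and $\Gamma H:=\langle H(k')+H(k'')\rangle$. The mean semigroup is
$$T_tH(k):=\mathbb E_k\sum_iH(k_i(t))=e^{-\nu_0t}\sum_{n\ge0}\int_{a_0+\dots+a_n=t}S_{a_0}\Gamma S_{a_1}\cdots\Gamma S_{a_n}H(k)\,da.\tag{6.2}$$

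**Lemma 6.1.** *For every $p>0$, there are $\Lambda(p)\in\mathbb R$ and a finite measure $\sigma_p$ on $S^{d-1}$ such that $H_p(k):=\int|k\cdot v|^p\sigma_p(dv)$ is positive for $k\ne0$ and $T_tH_p=e^{\Lambda(p)t}H_p$. The function $\Lambda$ is convex and $C^1$, with*
$$\liminf_{p\downarrow0}\Lambda(p)\ge\nu_0,\qquad\Lambda(2)=2\beta,\qquad\Lambda'(2)=\beta+\chi.$$

*Proof.* The functions $\int|k\cdot v|^p\sigma(dv)$ form a closed cone in $C(S^{d-1})$. Those with $\sigma(S^{d-1})=1$ form a compact convex base. The cone is invariant under $S_a$. It is also invariant under $\Gamma$, because
$$\langle|k'\cdot v|^p+|k''\cdot v|^p\rangle_k=\langle|k\cdot v'|^p+|k\cdot v''|^p\rangle_v,$$
where $v'$ and $v''$ now denote the fragments of $v$.

By Schauder's theorem, the eigenvectors of $T_{2^{-n}}$ in the base form a nonempty compact set. These sets decrease with $n$. By continuity in $t$, any $H_p$ in their intersection is an eigenvector of all $T_t$. The term $n=1$ in (6.2) shows that $H_p$ is positive. Consequently,
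$$\mathbb E_k\sum_i|k_i(t)|^p\asymp e^{\Lambda(p)t}|k|^p,\tag{6.3}$$
with constants independent of $t$ and $k$. Convexity follows from Hölder's inequality. The bound at $0$ follows from $\Lambda(p)\ge-p\|B\|-\lambda(p)$.

Now consider the Markov chain with transition operator $g\mapsto e^{-\Lambda(p)}T_1(H_pg)/H_p$. The term $n=1$ in (6.2) gives a uniform overlap for the laws of its direction after one step. The increment $Y$ of its logarithmic modulus is bounded above and satisfies $\mathbb Ee^{-pY}\le C$. So the proof of Lemma 3.4(2) applies, with some exponent $\chi_p$. By (6.3),
$$\Lambda(p+\delta)\le\Lambda(p)+\delta\chi_p+C\delta^2\qquad\text{for small }|\delta|.$$
The convex function $\Lambda$ is therefore differentiable with $\Lambda'(p)=\chi_p$, and hence $C^1$. For $p=2$, we may take $H_2=q$, and the chain is $(e^{\beta n}K_n)$. ∎

The function $p\Lambda'(p)-\Lambda(p)$ is continuous and nondecreasing. It is negative near $0$ and equals $2\chi$ at $p=2$. For $\chi\ge0$, let $p_0$ be its smallest zero, and set
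$$c_*:=\min_{0<p\le2}\frac{\Lambda(p)}{p}=\frac{\Lambda(p_0)}{p_0}=\Lambda'(p_0).$$
Then $c_*=\beta$ if $\chi=0$, and $c_*<\beta$ if $\chi>0$.

**Theorem 6.2.** *Let $\nu_0<\infty$ and $\chi\ge0$. For every solution with $f_0\ne\delta_0$,*
$$t^{-1}\log|V_t|\to c_*\qquad\text{in probability}.$$
*For uniform shear flow,*
$$\lim_{\alpha\to\infty}\frac{c_*}{\nu_0\log\alpha}=\min_{z>0}\frac{2e^z-1}{z}=4.311\ldots$$

*Proof.* We adapt the classical argument for the speed of a branching random walk [5].

*Upper bound.* Since $|1-\varphi_0(k)|\le C|k|^{p_0}$, Eqs. (6.1) and (6.3) give $|1-\varphi_t(k)|\le C(e^{c_*t}|k|)^{p_0}$. So $e^{-c_*t}V_t$ is tight.

*Lower bound.* Let $x<c_*$. Choose $p<p_0$ and $x'$ with $x<\Lambda'(p)<x'<\Lambda(p)/p$. Apply (6.3) with exponents $p\pm\delta$ for small $\delta$. It shows that the vectors with $|k_i(T)|/|k|\notin[e^{xT},e^{x'T}]$ make a negligible contribution to (6.3) at exponent $p$, as $T\to\infty$. So the expected number of vectors with $|k_i(T)|\ge e^{xT}|k|$ is at least a constant times $e^{(\Lambda(p)-px')T}$. Fix $T$ such that this is at least $2$ for all $k$. The variance of this number is at most some $C_T$, by comparison with the Yule process.

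Start with $N$ vectors. Let $Z_n$ count their descendants at time $nT$ whose lines have gained a factor of at least $e^{xT}$ in each of the $n$ periods. By Chebyshev's inequality, the conditional probability of $Z_{n+1}<\frac32Z_n$ is at most $4C_T/Z_n$. So $Z_n\ge(3/2)^nN$ for all $n$, with probability at least $1-12C_T/N$.

We can reach any $N$ by first running the process for a fixed time. Hence, given $\varepsilon>0$, there are $T_0$ and $\eta>0$ such that, for every $k\neq 0$, with probability at least $1-\varepsilon$,
$$\#\{i:|k_i(T_0+nT)|\ge\eta\,e^{xnT}|k|\}\ge(3/2)^n\qquad\text{for all }n.\tag{6.4}$$

Next, if $v\ne v_*$, the post-collisional velocity has a density on a sphere. Its characteristic function thus vanishes at infinity and has modulus less than $1$ away from $0$. Since no $f_s$ is a point mass, Eq. (A.1) implies
$$\sup\{|\varphi_s(k)|:1\le s\le1+T,\ |k|\ge1\}<1.\tag{6.5}$$
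Write $t=T_0+nT+s$ with $s\in[1,1+T]$. For $y<x$ and $k\ne0$, Eqs. (6.1), (6.4) and (6.5) give $\limsup_t|\varphi_t(e^{-yt}k)|\le\varepsilon$. As $\varepsilon$ was arbitrary, the limit is $0$. With a standard Gaussian vector $G$, we conclude that
$$\mathbb P(|V_t|\le e^{yt})\le e^{1/2}\,\mathbb E\exp\big(-\tfrac12e^{-2yt}|V_t|^2\big)=e^{1/2}\,\mathbb E\,\varphi_t(e^{-yt}G)\to0.$$

*Strong shear.* Fix $z>0$ and put $p:=z/\log\alpha$. We claim that
$$\Lambda(p)\to\nu_0(2e^z-1)\qquad(\alpha\to\infty).\tag{6.6}$$
For $\mu>0$, let $R_\mu:=\int_0^\infty e^{-\mu a}S_a\,da$. By (6.2) and (6.3), the series $\sum_nR_\mu(\Gamma R_\mu)^n|k|^p$ converges if and only if $\mu>\nu_0+\Lambda(p)$. Since $\|e^{aB}\|\le\alpha(1+a)$ for $\alpha\ge1$,
$$\Gamma R_\mu|k|^p\le2\nu_0e^z\Big(\int_0^\infty e^{-\mu a}(1+a)^p\,da\Big)|k|^p.$$
The factor on the right tends to $2\nu_0e^z/\mu$. This gives the upper bound in (6.6).

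For the lower bound, note that the directions of the fragments have densities that are rotations of fixed integrable functions. Given $\varepsilon>0$, there is therefore an $\eta\in(0,\varepsilon)$ such that, for every $k$, with probability at least $1-\varepsilon$ both fragments have a first coordinate of modulus at least $\eta|k|$. After any time $a\ge\eta$, the flow has stretched such a fragment to length at least $(\alpha\eta^2-1)|k|$. So
$$\Gamma R_\mu|k|^p\ge2\nu_0(1-\varepsilon)(\alpha\eta^2-1)^p\,\frac{e^{-\mu\varepsilon}}{\mu}\,|k|^p.$$
As $(\alpha\eta^2-1)^p\to e^z$, this proves (6.6).

By convexity, the convergence in (6.6) is locally uniform in $z$. The function $\Lambda(p)/p$ is first nonincreasing and then nondecreasing, and $(2e^z-1)/z$ has a strict interior minimum. So the minima converge as claimed. ∎

The constant $4.311\ldots$ is the height constant of the Yule tree and of random binary search trees [12]. It appears because, at strong shear, each generation multiplies the modulus by a factor of order $\alpha$.

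Our last result shows that self-similar solutions survive the transition if infinite energy is allowed.

**Theorem 6.3.** *Let $\nu_0<\infty$ and $\chi\ge0$. There is a symmetric probability measure $F\ne\delta_0$ such that $\hat F(e^{c_*t}k)$ solves (2.2) in the mild form (A.1). It has infinite energy.*

*Proof.* As in the scalar theory [10, 14], we first treat larger exponents and then pass to the limit. Let $p<p_0$ and $c:=\Lambda(p)/p$. Consider the positive martingale
$$X_t(k):=e^{-\Lambda(p)t}\sum_iH_p(k_i(t)),$$
with limit $X(k)$. Choose $\rho\in(1,2)$ with $p\rho<p_0$. The von Bahr–Esseen inequality and (6.3) give
$$\mathbb E|X_{n+1}-X_n|^\rho\le C|k|^{p\rho}e^{(\Lambda(p\rho)-\rho\Lambda(p))n}.$$
The right-hand side decays exponentially, so $\mathbb EX(k)=H_p(k)$.

Start (A.1) from the symmetric stable law with characteristic function $e^{-H_p}$. By (6.1),
$$\varphi_t(e^{-ct}k)=\mathbb Ee^{-X_t(k)}\to\Phi(k):=\mathbb Ee^{-X(k)}.$$
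For $k\ne0$, we have $0<1-\Phi(k)\le H_p(k)$. So $\Phi$ is the characteristic function of a symmetric law $F_p\ne\delta_0$. Passing to the limit in (6.1) shows that $\Phi(e^{ct}k)$ solves (A.1).

In velocity space, this says that
$$\nu_0\int\psi\,dF_p+\int(A+cI)v\cdot\nabla\psi\,dF_p=\iint\Psi\,dF_p\,dF_p\qquad\text{for all }\psi\in C_c^1(\mathbb R^d),\tag{6.7}$$
where $\Psi(v,v_*):=\int b\,\psi(v')\,d\sigma$ and $v'$ is the post-collisional velocity. Equivalently, $F_p$ is the law of $e^{-\tau(A+cI)}v'$, where $v$ and $v_*$ are independent samples from $F_p$, and $\tau$ is an independent exponential time with parameter $\nu_0$. Almost surely, $v'=0$ only if $v=v_*=0$. So $F_p(\{0\})=F_p(\{0\})^2$, and this mass is $0$. After a dilation, we may thus assume that $\int e^{-|v|^2}dF_p=\frac12$.

Let $F$ be a vague limit point as $p\uparrow p_0$. The function $\Psi$ is continuous. It also vanishes at infinity, because $b$ is integrable and a fixed ball covers a vanishing proportion of a large or distant sphere. Hence $F$ satisfies (6.7) with $c=c_*$, and $\int e^{-|v|^2}dF=\frac12$.

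Take $\psi=\psi_0(\cdot/R)$ with $\psi_0=1$ near $0$, and let $R\to\infty$. This shows that the total mass of $F$ equals its own square, and is therefore $1$. The normalisation excludes $F=\delta_0$, and Theorem 4.1 excludes finite energy. ∎

**Remark 6.4.** By analogy with the scalar case [11], one expects solutions of finite energy to converge to such an $F$ once the scale $e^{c_*t}$ is corrected by a power of $t$. We have not proved this, nor have we extended this section to $\nu_0=\infty$. ◇

## Appendix A. Construction of solutions and of the ancestral line

**Solutions.** The construction is standard; compare [9, 16, 18]. For $\nu_0<\infty$, the mild form of (2.2) is
$$\varphi_t(k)=e^{-\nu_0t}\varphi_0(e^{tB}k)+\int_0^te^{-\nu_0s}\big\langle\varphi_{t-s}(k')\varphi_{t-s}(k'')\big\rangle_{e^{sB}k}\,ds.\tag{A.1}$$
For any probability measure $f_0$, the Picard iterates are characteristic functions, by Bobylev's identity. They converge to the unique solution of (A.1) bounded by $1$. The iteration preserves centring. Since $|v'|\le|v|+|v_*|$, moments that are finite initially remain locally bounded.

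For general $\nu$, restrict $\nu$ to $\vartheta>1/n$. The derivations of (2.6) and (5.1) apply to these truncated kernels. They yield finite triangular systems whose coefficients converge as $n\to\infty$. So the moment bounds, and hence (2.4), are uniform in $n$. The Arzelà–Ascoli theorem gives a subsequence along which $\varphi$ and $\nabla\varphi$ converge locally uniformly. The limit is a solution by dominated convergence and Lévy's continuity theorem. It inherits the moment bounds by Fatou's lemma.

**The ancestral line.** First replace $q$ by $|k|^2$ in the jump rates. They become $\cos^2\vartheta\,\nu(d\vartheta)$ and $\sin^2\vartheta\,\nu(d\vartheta)$, independently of the state. Take a Poisson process of fragments $y$ of $e_1$ with these intensities. Let $U_y$ be $|y|$ times the plane rotation that takes $e_1$ to $y/|y|$.

Define a process $O$ with values in the positive multiples of $SO(d)$, and put $K:=Oe_1$ and $\omega:=K/|K|$. The process jumps from $O$ to $OU_y$ at the Poisson points and has drift
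$$\dot O=\big((\omega\cdot\tilde B\omega)I+\tilde B\omega\,\omega^T-\omega(\tilde B\omega)^T\big)O.$$
The coefficients are smooth and homogeneous of degree one. Moreover, $\|U_y-I\|$ is integrable with respect to the intensity, because $\nu_1<\infty$. So this equation has a unique strong solution, of finite variation, and $K$ has drift $\tilde BK$. The intensity is invariant under rotations fixing $e_1$. Hence the law of $K$ depends only on $K_0$, and $K$ is strong Markov.

Since $\tilde{\mathcal L}q=0$, the multiplicative functional
$$\frac{q(\omega_t)}{q(\omega_0)}\exp\Big(2\int_0^t\omega_s\cdot\tilde B\omega_s\,ds\Big)$$
is a positive martingale, bounded on bounded time intervals. Using it as a density multiplies the rate of each jump by $q(\omega_t)/q(\omega_{t-})$. The resulting process is the ancestral line of Definition 3.1.
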